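\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\F}{{\bf F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}

\title[Noether numbers and depth]{Noether numbers and the depth of\\ modular rings of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cohen--Macaulay defect of a graded ring is the difference between its dimension and its depth.
We prove that if the ring of invariants of a non-trivial finite linear group $G$ has defect $\delta$,
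then it is generated in degrees at most $(\delta+2)(|G|-1)$. This strengthens Symonds' bound, and it is
attained for every $\delta\geq1$ in every positive characteristic. It also proves, up to a factor of two,
the conjecture that Cohen--Macaulay rings of invariants satisfy Noether's bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $n$ over a field $\F$, and let $G$ be a non-trivial finite subgroup of $GL(V)$.
Write $S:=\F[V]$ for the symmetric algebra on $V^*$ and $S^G$ for the {\it ring of invariants}.
The {\it Noether number} $\beta(V)$ is the smallest $d$ for which the invariants of degree at most $d$ generate $S^G$.
The inequality $\beta(V)\leq|G|$ is due to Noether \cite{Noether} in characteristic zero, and to
Fleischmann \cite{Fl} and Fogarty \cite{Fo} whenever $|G|$ is invertible in $\F$.
In the modular case, Richman \cite{Ri} found that there can be no bound in terms of $|G|$ alone.
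Symonds \cite{Sy} proved that $\beta(V)\leq n(|G|-1)$ for $n>1$.

Non-modular rings of invariants are also Cohen--Macaulay, and this too fails in the modular case.
The failure is measured by the {\it Cohen--Macaulay defect}
$$\delta=\delta(G):=n-\depth S^G.$$
The two failures have long been expected to be related. For groups of prime order, the depth was computed by
Ellingsrud \& Skjelbred \cite{ES} and the Noether number by Fleischmann, Sezer, Shank \& Woodcock \cite{FSSW}.
Comparing the answers shows that, for these groups, Noether's bound holds exactly when $\delta=0$.
For an arbitrary group, it is conjectured that $\delta=0$ implies $\beta(V)\leq|G|$ (see \cite[Conjecture~3.8.6]{DK}).
Campbell, Geramita, Hughes, Shank \& Wehlau \cite{CGHSW} proved this for hypersurfaces, and obtained the bound $n(|G|-1)$
for Gorenstein rings. Broer \cite{Br} extended the latter bound to Cohen--Macaulay rings.
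We know of no earlier bound for arbitrary Cohen--Macaulay rings of invariants which is linear in $|G|$ and independent of $n$.
In this paper we show that the dimension in Symonds' bound can be replaced by $\delta+2$.

From now on $\F$ has characteristic $p>0$. Recall that the ring of {\it coinvariants} is $S/S^G_+S$.

\begin{theorem}\label{main}
Suppose that $G$ is a non-trivial finite subgroup of $GL(V)$.\\
(a) The Noether number and the top degree of the coinvariants are both at most
$$(\delta+2)(|G|-1).$$
In particular, if $S^G$ is Cohen--Macaulay, then $\beta(V)\leq 2(|G|-1)$.\\
(b) Suppose that $S^G$ is Cohen--Macaulay, that $p\geq7$, and that a Sylow $p$-subgroup $P\neq1$ of $G$ satisfies
$\bigcap_{1\neq g\in P}(g-1)V=0$. Then $\beta(V)\leq|G|$.
\end{theorem}
\begin{proof}
Combine Corollary~\ref{betacor} with Theorem~\ref{ub} for (a), and with Theorem~\ref{exact} for (b).
\end{proof}

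Since $S^G$ is normal, $\delta+2\leq n$ for $n>1$, so (a) contains Symonds' bound.
It is sharp. Let a group of order $p$ act on $k\geq2$ copies of its two dimensional indecomposable representation.
Then $\delta=k-2$ by \cite{ES}, and the coinvariants have top degree $k(p-1)$ by \cite{SS}.
For $k\geq3$, the Noether number is also $k(p-1)$ (see \cite{Ri} and \cite{CH}).
We do not prove the conjecture in full. The case $k=2$ shows that the remaining factor of two cannot be removed by
bounding the coinvariants. Part (b) removes it, for example, when $p\geq7$ and $V$ is a direct sum of non-faithful $\F P$-modules.

The overall strategy, bounding the Noether number by way of the coinvariants, comes from \cite{FSSW}.
Section~\ref{cosec} reduces the problem to estimating the subspaces moved by the subgroups of a Sylow $p$-subgroup.
Section~\ref{desec} shows that a small defect forces the existence of many $p$-elements of small rank.
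Section~\ref{ubsec} combines the two. Symonds' regularity theorem is used in the proof.

Extending the field changes none of the quantities involved, so we assume that $\F$ is algebraically closed.
Throughout, $P$ is a Sylow $p$-subgroup of $G$, $q:=|P|=p^r$ and $m:=[G:P]$.
For $L\leq G$, we write $[L,V]$ for the span of the subspaces $[g,V]:=(g-1)V$ with $g\in L$; it suffices to let $g$ run through
generators of $L$. The {\it rank} of $g$ is $\rk(g):=\dim[g,V]$. The top degree of a graded vector space $M$ is denoted by $\td(M)$.
Background on invariant theory and on local cohomology can be found in \cite{DK} and \cite{BH}.

\section{Coinvariants}\label{cosec}

For $L\leq G$, let $\fh_L$ be the ideal of $S$ generated by the homogeneous $L$-invariants of degrees $1,\ldots,|L|$, and define
$b(L):=\td(S/\fh_L)$. If a linear form $x$ has an orbit of size $d$, then the elementary symmetric functions of the orbit
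are invariants of degree at most $d$, and $x$ vanishes on their common zeros. Hence $b(L)$ is finite.
Clearly $b(G)$ bounds the top degree of the coinvariants. We first show that it also controls the Noether number.

We use Symonds' theorem \cite[Theorem~0.1]{Sy}: for every finite group $L\leq GL(V)$, the local cohomology module
$H^i_\fm(S^L)$ at the homogeneous maximal ideal vanishes in degrees greater than $-i$.
The quotient $M$ in the next proof was shown to be Cohen--Macaulay by Fleischmann \cite{Fl2}, and its regularity was
studied by Totaro \cite[Chapter~9]{To}. The description of $C$ is a known property of translation stable subalgebras
(compare \cite{Hi}). We prove what we need.

\begin{proposition}\label{modgen}
Let $A$ be a graded subalgebra of $S^G$ for which $b:=\td(S/A_+S)$ is finite.
Then, for every $L\leq G$, the $A$-module $S^L$ is generated in degrees at most $b$.
\end{proposition}
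\begin{proof}
The transfer from a Sylow $p$-subgroup of $L$ is an $A$-linear surjection onto $S^L$.
So we may assume that $L$ is a $p$-group $Q$, and argue by induction on $|Q|$. The case $Q=1$ is Nakayama's lemma. For $Q\neq 1$, put
$$\ft:=\sum_{Q'<Q}\Tr_{Q'}^Q(S^{Q'}),\qquad M:=S^Q/\ft.$$
By induction, it is enough to show that $M$ is generated over $A$ in degrees at most $b$.
Let $T:=V^Q$ and $d:=\dim T$. Let $I\subset S$ be the ideal of $T$, and let $C:=S^Q/I^Q\subseteq\F[T]$.

The subspaces $\{z\in T^*\mid z^{p^j}\in C\}$ form an increasing chain. They exhaust $T^*$, since the norm of a linear form
restricts to its $|Q|$th power. Choose a basis $z_1,\ldots,z_d$ of $T^*$ adapted to this chain, and let $q_i$ be the least power of $p$
with $z_i^{q_i}\in C$. We claim that $C$ equals $C':=\F[z_1^{q_1},\ldots,z_d^{q_d}]$.
If not, take a homogeneous $f\in C\setminus C'$ of least degree, having no monomial in $C'$.
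Translations by $T$ commute with $Q$ and so preserve $C$. By minimality, $f(z+y)-f(z)-f(y)$ lies in $C'\otimes\F[y]$, and hence,
by symmetry, in $C'\otimes C'$. A term $z^\alpha y^\gamma$ of this polynomial would give a monomial $z^{\alpha+\gamma}$ of $f$ lying in $C'$.
Thus $f$ is additive. So it is a $p^j$th power of a linear form, and lies in $C'$, a contradiction.

Lift the $z_i^{q_i}$ to homogeneous $N_i\in S^Q$. Put $B:=\F[N_1,\ldots,N_d]$ and $s:=\sum(q_i-1)$.
Extend the $z_i$ to linear forms on $V$, and let $F$ be the $\F[V/T]$-span of the monomials $z^\alpha$ with all $\alpha_i<q_i$.
Since $(g-1)z_i\in\F[V/T]$ for $g\in Q$, the space $F$ is $Q$-stable.
Passing to the associated graded ring for the $I$-adic filtration, we see that multiplication gives isomorphisms of $\F Q$-modules
$$B\otimes(F\cap I^j)\cong I^j\qquad(j\geq0).$$
In particular $M=B\otimes\overline F$, where $\overline F$ is the image of $F^Q$ in $M$.

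If $u\in V\setminus T$, choose an invariant of the stabiliser $Q_u$ which is $1$ at $u$ and $0$ on the rest of the orbit.
Its transfer does not vanish at $u$. Hence the zeros of $\ft$ lie in $T$, and $\overline F$ is finite dimensional.
We show that $\td(\overline F)\leq s$. Let $\Omega$ be the disjoint union of the $Q$-sets $Q/Q'$ for $Q'<Q$. Form the complex
$$K_j:=(S\otimes\F[\Omega^j])^Q\qquad(j\geq0),$$
whose differential is the alternating sum of the maps omitting one coordinate.
Then $H_0(K)=M$, and each $K_j$ is a direct sum of rings of invariants of subgroups of $Q$.
Inserting the coset $Q'$ as first coordinate is a $Q'$-equivariant contraction $h$ of $\F[\Omega^\bullet]$.
For $f\in S^{Q'}$, the transfer of $f\otimes h$ is therefore a null-homotopy for multiplication by $\Tr_{Q'}^Q(f)$.
So $\ft$ annihilates the homology of $K$, and all the homology modules have dimension at most $d$.
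The two hypercohomology spectral sequences now show that $H^d_\fm(M)$ is the $d$th local hypercohomology of $K$, and that it is
filtered by subquotients of the modules $H^{d+j}_\fm(K_j)$. Symonds' theorem gives
$$\td(\overline F)-\sum q_i=\td H^d_\fm(M)\leq-d,$$
as required.

Let $M_j$ be the image of $(I^j)^Q$ in $M$. It is generated over $B$ by elements of $\overline F$ of degrees between $j$ and $s$,
and $I^QM_j\subseteq M_{j+1}$. Thus $M$ has a finite filtration whose quotients are $C$-modules generated in degrees at most $s$.
Finally, $\F[T]$ is a free $C$-module with a basis element of degree $s$, and $\td(\F[T]/A_+\F[T])\leq b$.
Hence $C$ is generated over $A$ in degrees at most $b-s$. The result follows.
\end{proof}

\begin{corollary}\label{betacor}
$\beta(V)\leq\max\{|G|,b(G)\}$.
\end{corollary}
\begin{proof}
Take $A$ to be the algebra generated by the invariants of degree at most $|G|$.
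\end{proof}

The identity used in the next lemma is a relative form of the one in the Benson--Fogarty proof of Noether's bound
(see \cite[Lemma~3.8.1]{DK}). Related statements appear in \cite[Section~3]{FSSW} and, for normal subgroups, in \cite{KS}.

\begin{lemma}\label{rel}
Let $L\leq G$ have index $k$ prime to $p$. Let $J$ be an ideal of $S$ generated by homogeneous $L$-invariants of positive degree
at most $D\leq|L|$, and let $\fa\subseteq\fh_G$ be a $G$-stable homogeneous ideal. Then
$$b(G)\leq\td(S/(J+\fa))+(k-1)D.$$
In particular, $b(G)\leq b(L)+|G|-|L|$.
\end{lemma}
\begin{proof}
Let $g_1,\ldots,g_k$ be left coset representatives, and let $f_1,\ldots,f_k$ be among the given generators of $J$. Then
$$0=\sum_{j=1}^k\prod_{i=1}^k(g_if_i-g_jf_i)
=\sum_{X\subseteq\{1,\ldots,k\}}(-1)^{|X|}\Tr_L^G\Big(\prod_{i\in X}f_i\Big)\prod_{i\notin X}g_if_i.$$
The term with $X=\emptyset$ is $k\prod g_if_i$, and the others lie in $\fh_G$. So $(g_1J)\cdots(g_kJ)\subseteq\fh_G$.
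Each $g_iJ+\fa$ contains all forms of degree greater than $s:=\td(S/(J+\fa))$. The product $(g_1J)\cdots(g_{i-1}J)$ is generated in
degrees at most $(k-1)D$, so its forms of degree greater than $s+(k-1)D$ lie in $(g_1J)\cdots(g_iJ)+\fa$.
Apply this for $i=1,\ldots,k$.
\end{proof}

Suppose that $P\neq1$. For $1\leq a\leq r$, define
$$W_a:=\bigcap_{Q\leq P,\ |Q|=p^a}[Q,V],\qquad w_a:=\dim W_a.$$
Then $W_1\subseteq\cdots\subseteq W_r=[P,V]$, and $W_1=\bigcap_{1\neq g\in P}[g,V]$. Define $\omega$ by
$$(q-1)\,\omega=\sum_{a=1}^rw_a\,(p^{r-a+1}-p^{r-a}).$$
Thus $\omega$ is the average of the $w_a$ with weights proportional to $p^{-a}$.

\begin{lemma}\label{bounds}
(a) $b(G)\leq(q-1)\omega+(m-1)q$.\\
(b) Suppose that $w_1=0$, or that $V^G=V^P$ and $G$ has a subgroup of order $m$. Then $b(G)\leq(q-1)\omega+(m-1)q/p$.
If also $w_1=w_r$, then $b(G)\leq(q-1)\omega+m-1$.
\end{lemma}
\begin{proof}
Put $W_0:=0$, $w_0:=0$ and $w_{r+1}:=n$. For $0\leq a\leq r$, let $J_a$ be the ideal generated by the homogeneous $P$-invariants of degrees
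$1,\ldots,p^{r-a}$. The annihilator of $W_a$ is spanned by linear forms fixed by subgroups of order $p^a$.
Their $P$-orbits have size at most $p^{r-a}$, so the zeros of $J_a$ lie in $W_a$.
By prime avoidance, we can build a homogeneous system of parameters for $S$ by choosing $w_{a+1}-w_a$ elements of $J_a$ of degree $p^{r-a}$,
for $a=r,\ldots,0$ in turn. The quotient of $S$ by these parameters has top degree
$$\sum_{a=0}^r(w_{a+1}-w_a)(p^{r-a}-1)=(q-1)\omega.$$
Lemma~\ref{rel}, with $L=P$, $J=J_0$ and $\fa=0$, gives (a).

For (b), let $\fa$ be generated by the homogeneous $G$-invariants of degrees $1,\ldots,q$.
We claim that the last $w_1$ parameters can be chosen in $\fa$. For this we may assume that $V^G=V^P$ and that $K\leq G$ has order $m$.
Let $U$ be the annihilator of the $\F G$-module generated by $(V^*)^K$. If $U\neq0$, then $U$ contains a non-zero vector $v\in V^P=V^G$.
Averaging over $K$ a linear form which is $1$ at $v$ gives a contradiction. So $V^*$ is spanned by linear forms with $G$-orbits of size at most $q$.
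Hence the origin is the only zero of $\fa$, which proves the claim.
The other parameters lie in $J_1$, and they lie in $J_r$ if $w_1=w_r$. Apply Lemma~\ref{rel} with $J=J_1$ or $J=J_r$.
\end{proof}

\section{Elements of small rank}\label{desec}

Kemper \cite{Ke1} proved that if $S^G$ is Cohen--Macaulay, then $G$ is generated by $p'$-elements and elements of rank at most two.
This says nothing about the $p$-elements when the $p'$-elements already generate $G$. The purpose of this section is to obtain a statement
about $p$-elements for every group. Using group cohomology to restrict the depth goes back to \cite{ES}; see also \cite{Ke1} and \cite{GK}.
We need the following known facts.
\begin{itemize}
\item[(F1)] If $H$ is the pointwise stabiliser of a subspace of $V$, then $\delta(H)\leq\delta(G)$ \cite{Ke2}.
\item[(F2)] If $Q$ is a cyclic $p$-group, then $\depth S^Q\geq\min\{n,\dim V^Q+2\}$ \cite{ES}.
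\item[(F3)] If $L$ fixes a subspace $Z$ pointwise, then the local cohomology $H^a_Z(S^L)$, with support in the image of $Z$, vanishes for
$a<\depth S^L-\dim Z$. This is the standard lower bound for the grade of an ideal.
\item[(F4)] If a finite group has an abelian Sylow $p$-subgroup $Q$, then restriction identifies its cohomology over $\F$ with the invariants of the
normaliser of $Q$ in $H^*(Q,\F)$ \cite{Sw}.
\end{itemize}

Let $e$ be the largest order of a $p'$-subgroup of $G$; note that $e$ divides $m$.
Let $\sigma$ be the largest sum of base $p$ digits of any of the integers $1,\ldots,e$.
Call an integer $\tau\geq2$ {\it admissible} if, for every normal subgroup $N$ of index divisible by $p$, there is a $p$-element $g\notin N$ such that
\begin{itemize}
\item[(i)] $\rk(g)\leq\delta+\tau$, or
\item[(ii)] $g^p\in N$ and $\rk(g)-\rk(g^p)\leq\tau-3$.
\end{itemize}
Any integer larger than an admissible one is admissible.

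\begin{proposition}\label{adm}
Suppose that $P\neq1$.\\
(a) If $p$ is odd, then $2\sigma$ is admissible. If $p=2$, then $\sigma+1$ is admissible.\\
(b) If $m=p+1$ and $P$ is not normal, then $2$ is admissible.\\
(c) If $m<p$, then either $P$ is generated by elements of rank at most $\delta+2m$, or else $m\geq2$, $p\geq5$ and $w_1\leq\delta+2$.
\end{proposition}
\begin{proof}
(a) Let $N$ be a normal subgroup of index divisible by $p$, and let $c$ be the least rank of a $p$-element outside $N$.
Let $Z$ be the fixed space of such an element of rank $c$, and let $H$ be the pointwise stabiliser of $Z$.
By minimality, a $p$-element of $H$ which fixes a vector outside $Z$ lies in $N$.
Choose a Sylow $p$-subgroup $Q$ of $H$ and $g\in Q\setminus N$. Then $V^g=V^Q=Z$.
Bars will denote images in $\overline H:=H/(H\cap N)$.

Define $Z'\supsetneq Z$ by $Z'/Z=(V/Z)^Q$. The map $h\mapsto h-1$ is a homomorphism from $Q$ to the additive group $\Hom(Z'/Z,Z)$,
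and its kernel lies in $N$. Hence $\overline Q$ is elementary abelian, and $g^p$ fixes $Z'$ and lies in $N$.
Let $K$ be a complement to $Q$ in $N_H(Q)$. By the Frattini argument, $QK$ maps onto the normaliser of $\overline Q$ in $\overline H$.
Let $O$ be the $K$-orbit of $\bar g$, and choose an injective homomorphism $\chi:\overline Q\to\F$.
By the Vandermonde determinant, there is $k$ with $1\leq k\leq|O|$ and $\sum_{x\in O}\chi(x)^k\neq0$.
Write $k=p^{a_1}+\cdots+p^{a_s}$, where $s\leq\sigma$ is the digit sum of $k$.
Let $\chi_j\in H^1(\overline Q,\F)$ be the homomorphism $x\mapsto\chi(x)^{p^{a_j}}$. Define
$$\alpha:=\sum_{\kappa\in K}\kappa^*(\chi_1\,\partial\chi_2\cdots\partial\chi_s)\quad(p\text{ odd}),\qquad
\alpha:=\sum_{\kappa\in K}\kappa^*(\chi_1\cdots\chi_s)\quad(p=2),$$
where $\partial$ is the $\F$-linear extension of the Bockstein. The degree $i$ of $\alpha$ is $2s-1$ or $s$, respectively.
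By (F4), we may regard $\alpha$ as an element of $H^i(\overline H,\F)$.
Its restriction to $\overline C:=\langle\bar g\rangle$ is $|K||O|^{-1}\sum_{x\in O}\chi(x)^k$ times a generator, and so is non-zero.

Put $\nu:=\rk(g)-\rk(g^p)$. We claim that
\begin{equation}\label{dich}
c\leq\delta+i+1,\qquad\text{or}\qquad g^p\neq1\ \text{ and }\ p-1\leq\nu\leq i-2.
\end{equation}
This implies (a). Suppose that $c>\delta+i+1$, and set
$$Y:=(V\setminus Z)/(H\cap N),\qquad Y':=(V\setminus Z)/\langle g^p\rangle.$$
The map $Y'\to Y$ is equivariant for $\overline C\cong\langle g\rangle/\langle g^p\rangle$. So we have a commutative square, in which the
groups on the right are equivariant sheaf cohomology groups \cite[Chapitre~V]{Gr}:
$$\begin{array}{ccc}
H^i(\overline H,\F)&\longrightarrow&H^i_{\overline H}(Y,\OO)\\
\downarrow&&\downarrow\\
H^i(\overline C,\F)&\longrightarrow&H^i_{\overline C}(Y',\OO).
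\end{array}$$
The stabilisers for the action of $\overline H$ on $Y$ have order prime to $p$. Therefore
$$H^i_{\overline H}(Y,\OO)=H^i\big((V\setminus Z)/H,\OO\big)=H^{i+1}_Z(S^H),$$
and this is zero by (F1) and (F3). Hence the bottom map is not injective.

Let $B:=S^{\langle g^p\rangle}$. Since $c\geq2$, we have $H^0(Y',\OO)=B$. Since $\F$ is the degree zero summand of $B$, the map
$H^i(\overline C,\F)\to H^i(\overline C,B)$ is injective. The spectral sequence
$$H^{a'}(\overline C,H^a(Y',\OO))\Longrightarrow H^{a'+a}_{\overline C}(Y',\OO)$$
now shows that $H^{a+1}_Z(B)=H^a(Y',\OO)\neq0$ for some $a$ with $0<a<i$.
By (F2) and (F3), $\min\{c,\nu+2\}\leq i$. As $c>i$, we get $\nu\leq i-2$. In particular $\nu\neq c$, so $g^p\neq1$.
Thus $g$ has a Jordan block of size greater than $p$, and $\nu\geq p-1$. This proves \eqref{dich}.

(b) The image of $G$ acting on the $p+1$ cosets of $P$ has order $p(p+1)$ and self-normalising Sylow $p$-subgroups.
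By Burnside's theorem it has a normal $p$-complement. The image of $N$ either lies in this complement or, by the Frattini argument, is everything.
In the second case $G/N$ is a $p$-group. In both cases $N$ lies in a normal subgroup of index $p$.
Apply the proof of (a) to that subgroup. Then $|O|=1$ and $i=1$, so \eqref{dich} gives $c\leq\delta+2$.

(c) Here $P$ is normal. Let $N$ be the normal subgroup generated by the elements of $P$ of rank at most $\delta+2m$, and suppose that $N\neq P$.
In the proof of (a) we have $i\leq2|O|-1\leq2m-1$, so the second alternative of \eqref{dich} holds.
Thus $2|O|\geq p+2$. This forces $m\geq2$, $p\geq5$ and $|O|=|K|=m$.
So $H=QK$, the subgroup $Q$ is normal in $H$, and $H/Q$ acts faithfully on $\overline Q$.
Let $H_1$ be the pointwise stabiliser of $Z'$. It is a normal subgroup of $H$, and $[H_1,Q]\leq H_1\cap Q\leq N$.
Hence $H_1$ acts trivially on $\overline Q$, and $H_1\leq Q$. Also $H_1$ contains $g^p\neq1$.
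Apply (F1) and part (a) to the $p$-group $H_1$ and its trivial subgroup. We obtain a non-identity element of $P$ of rank at most $\delta+2$,
and so $w_1\leq\delta+2$.
\end{proof}

\section{An upper bound}\label{ubsec}

We now estimate $\omega$. In the two lemmas we assume that $P\neq1$.
Since $\omega$ is a weighted average, any non-decreasing infinite sequence with $\hat w_a\geq w_a$ for $a\leq r$ satisfies
\begin{equation}\label{avg}
\omega\leq(p-1)\sum_{a\geq1}\hat w_a\,p^{-a}.
\end{equation}

\begin{lemma}\label{pgen}
If $P$ is generated by elements of rank at most $t$, then $w_1\leq t$ and $\omega\leq w_1+2(t-w_1)/p$.
\end{lemma}
\begin{proof}
Choose generators $g_1,\ldots,g_s$ of rank at most $t$, each lying outside the subgroup generated by its predecessors, and put $U_i:=[g_i,V]$.
Then $W_1\subseteq U_i$ and $W_a\subseteq U_1+\cdots+U_{\min\{a,s\}}$.
If $s=1$, then all $w_a\leq t$, and \eqref{avg} gives the result.

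Suppose that $s\geq2$. For $i\neq j$, the space $U_i+U_j$ contains $W_2$ with codimension at most $y:=2t-w_1-w_2$.
Consider the images in $V/W_2$ of any $k\geq2$ of the $U_i$, and let $u$ be the largest of their dimensions.
Their sum has dimension at most $u+(k-1)\min\{u,y-u\}\leq ky/2$. Hence $w_a\leq w_2+ay/2$ for $a\geq3$, and \eqref{avg} gives
$$\omega\leq\frac{p-1}{p}w_1+\frac{w_2}{p}+\frac{(3p-2)y}{2p^2(p-1)}\leq\frac{p-1}{p}w_1+\frac{w_2+y}{p}=w_1+\frac{2(t-w_1)}{p}.\qedhere$$
\end{proof}

Define $\ell:=0$ if $P$ is normal in $G$, and $\ell:=\lfloor\log_{p+1}m\rfloor$ otherwise.

\begin{lemma}\label{chain}
Suppose that $\tau$ is admissible, and put $t:=\delta+\tau$. Then $w_1\leq t$ and
$$\omega\leq\frac{p-1}{p}w_1+\frac{(1+\ell)t}{p}+\frac{\max\{t-w_1,\tau-3\}}{p-1}.$$
\end{lemma}
\begin{proof}
Starting with $L_0:=1$, we construct $p$-elements $g_i\notin L_{i-1}$ and subgroups $L_i:=\langle L_{i-1},g_i\rangle$, stopping when the index in $G$
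is prime to $p$. If $L_{i-1}$ is normal, choose $g_i$ using admissibility. If not, let $g_i$ be a conjugate of one of $g_1,\ldots,g_{i-1}$
lying outside $L_{i-1}$. For each $i$, either $\rk(g_i)\leq t$, or $g_i^p\in L_{i-1}$ and $\rk(g_i)-\rk(g_i^p)\leq\tau-3$.
In the second case $[g_i^p,V]$ lies in both $[g_i,V]$ and $[L_{i-1},V]$. So
$$\Delta_i:=\dim[L_i,V]-\dim[L_{i-1},V]$$
is at most $t$ in the first case and at most $\tau-3$ in the second. In particular $w_1\leq\Delta_1\leq t$.

Call a step $i\geq2$ {\it long} if the $p'$-part of $[L_i:L_{i-1}]$ exceeds $p$, and {\it short} otherwise. There are at most $\ell$ long steps.
Consider a short step, and write $[L_i:L_{i-1}]=p^km'$ with $m'<p$. The $p$-element $g_i$ moves the coset $L_{i-1}$, so the index is at least $p$,
and $k\geq1$. Let $P'$ be a Sylow $p$-subgroup of $L_i$ containing $g_i$. Since $p$ divides $|L_{i-1}|$, we have $|P'|\geq p^{k+1}>[L_i:L_{i-1}]$.
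So $P'\cap L_{i-1}$ contains an element $h\neq1$. As $P'$ lies in a conjugate of $P$, the spaces $[h,V]$ and $[g_i,V]$ contain a common translate of $W_1$ by an element of $G$.
Hence, for a short step, $\Delta_i\leq\mu:=\max\{t-w_1,\tau-3\}$.

Given $a\leq r$, let $L_i$ be the first subgroup in the chain whose order is divisible by $p^a$. At most $a-1$ short steps are used to reach it,
and it contains a conjugate of a subgroup of $P$ of order $p^a$. Therefore $w_a\leq(1+\ell)t+(a-1)\mu$.
Use this for $a\geq2$ in \eqref{avg}.
\end{proof}

\begin{theorem}\label{ub}
$b(G)\leq(\delta+2)(|G|-1)$.
\end{theorem}
\begin{proof}
If $P=1$, then Lemma~\ref{rel} with $L=1$ gives $b(G)\leq|G|-1$. So suppose that $P\neq1$, and let $H\geq P$ be the pointwise stabiliser of $V^P$.
By (F1) and Lemma~\ref{rel}, the result for $H$ implies the result for $G$. We may therefore assume that $V^G=V^P$.
It is enough to verify one of the following conditions:
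\begin{itemize}
\item[(A)] $\omega\leq(\delta+1)m+1$;
\item[(B)] $\omega\leq(\delta+2)m-(m-1)/p$, and $e=m$ or $w_1=0$.
\end{itemize}
Indeed, if $\theta$ denotes the right hand side of the inequality in (A) or (B), then $\theta\geq\delta+2$, and the corresponding part of Lemma~\ref{bounds} gives
$b(G)\leq(\delta+2)|G|-\theta$. Note that $e=m$ when $P$ is normal, by the Schur--Zassenhaus theorem.

\smallskip
{\it Case 1: $m<p$.} Here $P$ is normal. Put $t:=\delta+2m$, so that $t\leq(\delta+2)m$.
Suppose first that $P$ is generated by elements of rank at most $t$.
If $w_1<t$, then Lemma~\ref{pgen} gives $\omega\leq t-(p-2)/p$, and (B) holds.
If $w_1=t$, then $[g,V]=W_1$ for each of the non-identity generators $g$. So $w_r=\omega=t$, and Lemma~\ref{bounds}~(b) gives
$$b(G)\leq t(q-1)+m-1\leq(\delta+2)(mq-1).$$
Otherwise, by Proposition~\ref{adm}~(c), we have $m\geq2$, $p\geq5$ and $w_1\leq\delta+2$.
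Lemma~\ref{chain} with $\tau=2m$ gives $\omega\leq\delta+2+9t/20$, and (B) holds.

\smallskip
{\it Case 2: $p=2$ and $m\geq3$.} For an admissible $\tau$, put
$$\Lambda:=\tfrac12\big((\ell+3)\tau+\max\{-1,\tau-6\}\big).$$
Since $\ell+3\leq2m$, Lemma~\ref{chain} gives $\omega\leq\delta m+\Lambda$ if $w_1\geq1$, and $\omega\leq\delta m+\Lambda+\frac12$ if $w_1=0$.
So the inequality $\Lambda\leq m+1$ implies (A) or (B), respectively.
By Proposition~\ref{adm}, we may take $\tau=1+\lfloor\log_2(m+1)\rfloor$, or $\tau=2$ if $m=3$ and $P$ is not normal.
The following table verifies the inequality for odd $m\leq25$.
$$\begin{array}{c|cccccc}
m&3\ (P\text{ normal})&3\ (\text{otherwise})&5&7&9,11,13&15,\ldots,25\\ \hline
\tau&3&2&3&4&4&5\\
\ell\leq&0&1&1&1&2&2\\
\Lambda\leq&4&7/2&11/2&15/2&19/2&12
\end{array}$$
For $m\geq27$, put $k:=\lfloor\log_3m\rfloor\geq3$. Then $\ell\leq k$ and $\tau\leq2k+1$, so $\Lambda\leq(k+4)(2k+1)/2\leq3^k\leq m$.

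\smallskip
{\it Case 3: $p$ is odd and $m>p$.} Now put
$$\Lambda:=\Big(1+\frac{\ell}{p}\Big)\tau+\frac{\max\{0,\tau-3\}}{p-1}.$$
Since $(p-1)^2\geq p$ and $1+\ell/p\leq m$, Lemma~\ref{chain} gives $\omega\leq\delta m+\Lambda$. It suffices to show that
\begin{equation}\label{goal}
\Lambda\leq m+1\qquad\text{or}\qquad\Lambda\leq(2-1/p)e.
\end{equation}
Indeed, the first inequality gives (A), while the second gives (A) if $2e\leq m$ and (B) if $e=m$.

If $m=p+1$ and $P$ is not normal, take $\tau=2$; then $\Lambda=2+2/p$, and we are done.
So, by Sylow's theorem, we may assume that $P$ is normal or $m\geq2p+1$.
Take $\tau=2(p-1+c)$, where $c:=\max\{0,\sigma-p+1\}$. The least integer with digit sum $(p-1)a+a'$, where $0\leq a'<p-1$, is $(a'+1)p^a-1$.
It follows that $e\geq(c+1)p-1$ if $c\geq1$, and that $\tau\leq2(p-1)x$, where $x:=\log_p(m+1)\geq\ell$. Hence $\Lambda\leq2x(p+x)$.

We have $2x(p+x)\leq p^x=m+1$ for $p\geq7$ and $x\geq2$, for $p=5$ and $x\geq2.2$, and for $p=3$ and $x\geq3.7$.
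This proves \eqref{goal} when $p\geq5$ and $\ell\geq2$, and when $p=3$ and $\ell\geq3$.

Suppose that $p\geq5$ and $\ell\leq1$. Then $\Lambda\leq2p+2\ell+3c$. If $c\geq1$, then
$$(2-1/p)e\geq2p-3+c(2p-1)\geq\Lambda.$$
If $c=0$ and $m\geq2p+1$, then $\Lambda\leq m+1$. If $c=0$ and $P$ is normal, then $e\geq p+1$ and $\Lambda\leq2p\leq(2-1/p)e$.

Finally, suppose that $p=3$ and $\ell\leq2$, so that $\Lambda=(3+2\ell/3)(2+c)-3/2$.
\begin{itemize}
\item If $\ell=0$, then $e\geq\max\{4,3c+2\}$, and $\Lambda=9/2+3c\leq5e/3$.
\item If $\ell=1$, then $7\leq m\leq15$ and $c\leq2$. For $c=0$, we have $\Lambda=35/6\leq m+1$.
For $c=1$, we have $\Lambda=19/2$ and $e\geq5$; since $e$ divides $m$, either $e\geq7$ or $m\geq10$.
For $c=2$, we have $\Lambda=79/6$ and $e\geq8$.
\item If $\ell=2$, then $16\leq m\leq63$ and $c\leq5$. For $c\leq2$, we have $\Lambda\leq95/6\leq m+1$.
For $c=3,4,5$, we have $e\geq17,26,53$ and $\Lambda<21,25,29$, respectively.
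\end{itemize}
In each case \eqref{goal} holds.
\end{proof}

\begin{theorem}\label{exact}
If $P\neq1$, $p\geq7$, $\delta=0$ and $w_1=0$, then $b(G)\leq|G|$.
\end{theorem}
\begin{proof}
By Lemma~\ref{bounds}~(b), it is enough to show that $\omega\leq6m/7$. For any admissible $\tau$, Lemma~\ref{chain} gives
$$\omega\leq\tau\Big(\frac{1+\ell}{p}+\frac{1}{p-1}\Big).$$
If $P$ is normal, take $\tau=2m$; then $\omega\leq13m/21$. If $P$ is not normal and $m=p+1$, take $\tau=2$; then $\omega\leq1$.
Otherwise $m\geq2p+1\geq15$. Take $\tau=2\sigma$, and put $x:=\log_7(m+1)$. Then $\tau\leq2(p-1)x$ and $\ell\leq x$, so
$\omega\leq2x(x+2)\leq6m/7$.
\end{proof}

\end{document}
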